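\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\newcommand*\A{\mathbb{A}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\N{\mathbb{N}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\R{\mathbb{R}}
\newcommand*\E{\mathbb{E}}
\newcommand*\F{\mathbb{F}}
\newcommand*\Acal{\mathcal{A}}
\newcommand*\Gcal{\mathcal{G}}
\newcommand*\Ocal{\mathcal{O}}
\newcommand*\Tcal{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The law of the Tamagawa number on $p$-adic algebraic manifolds}
\author{Claude}
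\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in any algebraic family of abelian varieties over a $p$-adic field, the Tamagawa number is piecewise polynomial in finitely many integer-valued semi-algebraic functions of the parameter. There is no restriction on the dimension, the prime or the reduction. Consequently, for a random member of the family, each component group has a rational probability, all moments of the Tamagawa number are rational, and its tail is a stretched exponential with an algebraic rate. In contrast, the probability that two families have equal Tamagawa numbers can be transcendental, and no algorithm decides whether it is zero.
\end{abstract}

\maketitle

\section{Introduction}

The points of an algebraic manifold over the $p$-adic numbers carry a natural volume measure \cite{Serre}. When the manifold parametrizes arithmetic objects, each invariant of these objects becomes a random variable. Determining its law is the local half of most problems in arithmetic statistics. A basic example is the \emph{Tamagawa number} of an abelian variety, which counts the rational components of its N\'eron model and enters the conjecture of Birch and Swinnerton-Dyer.

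El Maazouz and Kaya \cite{EMK} study such laws experimentally. They give a method for sampling from a $p$-adic manifold, and use it to tabulate Tamagawa numbers on a modular curve and reduction types on a Hilbert modular surface. Their tables raise two questions. What do the exact laws look like? Can one tell whether an event that is never observed has probability zero? In this paper we answer both questions for Tamagawa numbers, in arbitrary families.

For elliptic curves one has Tate's algorithm \cite{Tate}, from which Cremona and Sadek \cite{CS} and Griffin, Ono and Tsai \cite{GOT} derived exact densities. For semistable reduction, the component group is described in every dimension by Grothendieck's monodromy pairing \cite{SGA7,FC}. Koymans and Smith \cite{KS} have recently studied Tamagawa ratios in connection with Selmer groups, and Gordon and Roe \cite{GR} proved a definability theorem for canonical measures on reductive groups. The main difficulty in our setting is wild ramification in higher dimension, where the monodromy pairing does not determine the component group. We do not compute the N\'eron model. We show instead that the points of its identity component are the traces, from one fixed unramified extension, of the points of a semi-algebraic group. This brings the problem within reach of Denef's theory of integration \cite{Denef}.

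\subsection{The setup}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $\Ocal$ and residue field $k$ of size $q$. Let $A$ be an abelian variety over $K$, let $\Acal$ be its N\'eron model, and let $\Acal^0$ be the identity component of $\Acal$. The \emph{rational component group} and the \emph{Tamagawa number} of $A$ are
\[
\Phi_A(k)=A(K)/\Acal^0(\Ocal)\qquad\text{and}\qquad c(A)=\#\Phi_A(k).
\]
A \emph{family of dimension $g$} is an abelian scheme $A\to S$ of relative dimension $g$ over a $K$-variety $S$. Its fiber at $x\in S(K)$ is denoted by $A_x$.

For probabilistic statements, $S$ is a dense Zariski open subset of a smooth irreducible affine or projective variety $X$. We fix a bounded semi-algebraic set $\Omega\subset X(K)$ of positive volume, for instance $X(\Ocal)$ when it is nonempty. We let $\bm\xi$ be uniformly distributed on $\Omega$ with respect to the volume measure $\mu_X$ of \cite{Serre,EMK}. Then $\bm\xi\in S(K)$ almost surely.

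\subsection{Main results}

Our first result describes the Tamagawa number as a function of the parameter.

\begin{theorem}\label{thm:poly}
Let $A\to S$ be a family of dimension $g$. There is a finite partition of $S(K)$ into semi-algebraic sets $Z$, each equipped with a semi-algebraic surjection $m\colon Z\to\N^r$ and a polynomial $Q\in\Q[T_1,\dots,T_r]$ of degree at most $g$, such that
\[
c(A_x)=Q(m(x))\qquad\text{for all }x\in Z.
\]
The partition and the maps $m$ can be chosen simultaneously for finitely many families over $S$.
\end{theorem}

Our second result gives the shape of the law of a random member.

\begin{theorem}\label{thm:law}
Let $A\to S$ be a family of dimension $g$, and put $\bm c=c(A_{\bm\xi})$.
\begin{enumerate}[label=(\roman*)]
\item For every finite abelian group $G$, the probability that $\Phi_{A_{\bm\xi}}(k)\cong G$ is rational.
\item All moments of $\bm c$ are finite and rational. The same holds for the mixed moments of finitely many families.
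\item Either $\bm c$ is essentially bounded, or there are an integer $1\le d\le g$ and a real algebraic number $\kappa>0$ such that
\[
\lim_{n\to\infty}n^{-1/d}\log_q P(\bm c\ge n)=-\kappa.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:poly} turns an equality of two Tamagawa numbers into a Diophantine equation. Our third result shows that these equations are as hard as general ones.

\begin{theorem}\label{thm:undec}
Fix a prime $p$ and let $K=\Q_p$. For a set $D$ of positive integers, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $D$ is recursively enumerable.
\item There are two families $A,A'$ of the same dimension over a dense open subset of some $\A^N$, all defined over $\Q$, such that for $\bm\xi$ uniform on $(p\Z_p)^N$ we have
\[
D=\bigl\{j\ge1\colon P\bigl(c(A_{\bm\xi})=c(A'_{\bm\xi}),\ \val(\bm\xi_1)=j\bigr)>0\bigr\}.
\]
\end{enumerate}
In particular, no algorithm decides, given $A$, $A'$ and $\Omega$, whether the event $c(A_{\bm\xi})=c(A'_{\bm\xi})$ has probability zero. Moreover, this probability can be transcendental.
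\end{theorem}

In Section \ref{sec:app} we return to the experiments of \cite{EMK}, and explain the reduction type that is missing from them.

\begin{remark}
The sampling method of \cite{EMK} also applies to $K=\F_q((t))$. Theorems \ref{thm:poly} and \ref{thm:law} fall short of this generality, and we make no claim in equal characteristic. Our proofs use Denef's theory, and the fact that $K$ has finitely many extensions of each degree.
\end{remark}

\subsection{Notation}

The following symbols are used throughout.

\medskip
\begin{center}
\begin{tabular}{rcl}
$\varpi$, $\val$ &--& A uniformizer of $K$, and the valuation with $\val(\varpi)=1$.\\
$K_f$ &--& The unramified extension of $K$ of degree $f$.\\
$\breve K$, $\breve\Ocal$, $\bar k$ &--& The completed maximal unramified extension of $K$,\\
&& its valuation ring and its residue field.\\
$\Ocal_L$ &--& The valuation ring of an extension $L$ of $K$.\\
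$\Phi_A$ &--& The finite \'etale $k$-group of components of $\Acal_k$.\\
$\N$, $|m|$ &--& The set $\{0,1,2,\dots\}$, and the sum of the entries of $m\in\N^r$.
\end{tabular}
\end{center}
\medskip

Bold letters denote random variables.

\section{Background and preliminaries}

This section states the known results that we need and proves one elementary lemma.

\subsection{Semi-algebraic sets and their volumes}

A subset of $K^N\times\Z^r$ is \emph{semi-algebraic} if it is definable, with parameters, by a first-order formula in the field $K$, the ordered group $\Z$ and the map $\val$. For subsets of $K^N$ this is the usual notion, by Macintyre's theorem \cite{Mac}. A map is semi-algebraic if its graph is. These notions extend to varieties through finite affine covers.

We identify a finite extension $L/K$ with $K^{[L:K]}$. Its multiplication, its valuation and its $K$-automorphisms are then semi-algebraic. Hence so is the set of $\Ocal_L$-points of any $\Ocal$-scheme of finite type.

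The \emph{constructible functions} on a semi-algebraic set $Z$ form the $\Q$-algebra generated by the functions $\alpha$ and $q^\alpha$, where $\alpha\colon Z\to\Z$ is semi-algebraic. We use the following facts; see \cite{Cluckers} for the first and \cite{Denef,CGH} for the second.

\begin{theorem}\label{thm:denef}
\begin{enumerate}[label=(\roman*)]
\item A semi-algebraic subset of $\Z^s$ is a finite disjoint union of images of sets $\N^r$ under injective affine maps with integer coefficients.
\item Let $Y\to S$ be a smooth morphism of $K$-varieties, $\omega$ a relative form of top degree, and $W\subset Y(K)\times\Z^r$ a semi-algebraic set. If the function
\[
S(K)\times\Z^r\ni(x,m)\longmapsto\int_{W_{x,m}}|\omega|
\]
is everywhere finite, then it is constructible.
\end{enumerate}
\end{theorem}

Part (ii) is usually stated for integrals of constructible functions over $K^n$. The form above follows by cutting $W$ into finitely many semi-algebraic pieces on whose fibers some \'etale coordinate projection is injective. Part (ii) also applies to $\mu_X$, because on each set of a finite semi-algebraic partition this measure is given by a form $\mathrm{d}x_{i_1}\wedge\dots\wedge\mathrm{d}x_{i_n}$ in affine coordinates.

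\subsection{Exponential polynomials}

An \emph{exponential polynomial} on $\N^r$ is a function
\begin{equation}\label{eq:exp}
F(m)=\sum_{b\in\Sigma}F_b(m)\,q^{b\cdot m},
\end{equation}
where $\Sigma\subset\Z^r$ is finite and the $F_b$ are nonzero polynomials over $\Q$. This expression is unique. A \emph{cell} is a semi-algebraic set $Z$ with a semi-algebraic surjection $m\colon Z\to\N^r$.

Suppose that we are given finitely many constructible functions on a semi-algebraic set, and finitely many integer-valued semi-algebraic functions. Apply Theorem \ref{thm:denef}(i) to the joint image of all the integer-valued functions involved. This gives a finite partition into cells on which the former functions are exponential polynomials in $m$ and the latter are affine in $m$. We call such a partition \emph{adapted} to the given functions.

\begin{lemma}\label{lem:exp}
Let $F$ be as in \eqref{eq:exp}.
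\begin{enumerate}[label=(\roman*)]
\item If $F$ is integer-valued and $F(m)=O((1+|m|)^g)$, then $F$ is a polynomial of degree at most $g$.
\item If $F$ takes its values in $H\cdot q^{\Z}$ for a finite set $H\subset\Q_{>0}$, then $F(m)=aq^{b\cdot m}$ with $a\in\Q_{>0}$.
\item If $\sum_m|F(m)|<\infty$, then every entry of every $b\in\Sigma$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m_0\in\N^r$ at which no $F_b$ vanishes. Choose $u\in\N^r$ such that $b\mapsto b\cdot u$ is injective on $\Sigma\cup\{0\}$. Then $\phi(j)=F(m_0+ju)$ is an exponential polynomial in $j$, in which each base $q^{b\cdot u}$, for $b\in\Sigma$, has a nonzero coefficient.

(i) The growth condition excludes $b\cdot u>0$. The sum of the terms of $\phi$ with $b\cdot u<0$ tends to zero. It also has bounded denominators, being the difference of an integer and a value of a fixed rational polynomial. It therefore vanishes for large $j$, so there are no such terms. Thus $\Sigma\subset\{0\}$, and the growth condition bounds the degree.

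(ii) The ratio $\phi(j+1)/\phi(j)$ tends to a power of $q$. It lies in $HH^{-1}q^{\Z}$, which is closed and discrete in $\R_{>0}$, so it is eventually constant. Hence $\Sigma$ has a single element $b$. The same argument now applies to every $u\in\N^r$, and shows that $F_b(m_0+ju)$ is independent of $j$. So $F_b$ is constant.

(iii) Suppose that some $b\in\Sigma$ has $i$-th entry $\beta\ge0$. The sum of the terms of \eqref{eq:exp} whose exponent has $i$-th entry $\beta$ is not identically zero. We can therefore fix the other coordinates so that $F$ becomes an exponential polynomial in $m_i$ in which the base $q^\beta\ge1$ occurs. Such a sequence does not tend to zero.
\end{proof}

\subsection{N\'eron models and degenerations}\label{subsec:neron}

Our reference for N\'eron models is \cite{BLR}. Their formation commutes with base change to $K_f$ and to $\breve K$. We have $\Phi_A(\bar k)=A(\breve K)/\Acal^0(\breve\Ocal)$. If $A$ extends to a semi-abelian scheme over $\Ocal$, then that scheme is $\Acal^0$ \cite[7.4/3]{BLR}.

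Let $\omega$ be a nonzero invariant $g$-form on $A$, and write $\omega=\lambda\omega_0$, where $\omega_0$ generates the invariant $g$-forms on $\Acal$. Since $\Acal^0$ is smooth,
\begin{equation}\label{eq:vol}
\int_{\Acal^0(\Ocal)}|\omega|=|\lambda|\,q^{-g}\,\#\Acal^0(k).
\end{equation}
The special fiber of $\Acal^0$ is built from a unipotent group, a torus and an abelian variety, so $\#\Acal^0(k)\le(1+\sqrt q)^{2g}$.

We need two results on degenerations. The first is known as Gabber's lemma \cite{Deligne}.

\begin{theorem}\label{thm:gabber}
Let $S$ be a separated scheme of finite type over a noetherian ring $\Lambda$, and let $A\to S$ be an abelian scheme. There are a proper surjection $T\to S$ and a dense open immersion of $T$ into a proper $\Lambda$-scheme $\Tcal$ such that $A_T$ extends to a semi-abelian scheme $\Gcal\to\Tcal$.
\end{theorem}

The second is part of the theory of degeneration data; see \cite[Chapter III, Sections 8 and 10]{FC} and \cite{SGA7}.

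\begin{theorem}\label{thm:fc}
Let $\Lambda$ be a complete normal noetherian local domain. Let $\Gcal$ be a semi-abelian scheme over $\Lambda$ which is abelian over a nonempty open set $U$, and whose closed fiber has a split toric part of rank $t$. There is a $t\times t$ matrix $(I_{ij})$ of invertible fractional ideals, trivial over $U$, with the following property. Let $\Lambda\to V$ be a local homomorphism to a complete discrete valuation ring whose generic point maps into $U$. Then the geometric component group of the resulting abelian variety has order $|\det(\val_V I_{ij})|$.
\end{theorem}

\section{N\'eron models in families}\label{sec:neron}

The goal of this section is the following statement, on which the positive results rest.

\begin{proposition}\label{prop:def}
Let $A\to S$ be a family of dimension $g$.
\begin{enumerate}[label=(\roman*)]
\item The union of the groups $\Acal_x^0(\Ocal)$, for $x\in S(K)$, is a semi-algebraic subset of $A(K)$.
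\item There is a semi-algebraic function $h\colon S(K)\to\N$ such that $c(A_x)=O((1+h(x))^g)$.
\end{enumerate}
\end{proposition}

We first consider a single abelian variety $A$ of dimension $g$ over $K$. Let $L/K$ be a finite Galois extension such that $A_L$ extends to a semi-abelian scheme $\Gcal$ over $\Ocal_L$. For $K'=K_f$ or $K'=\breve K$, put
\[
B(K')=A(K')\cap\Gcal(\Ocal_{LK'}).
\]
This group contains $\Acal^0(\Ocal_{K'})$, and
\[
\Psi:=B(\breve K)/\Acal^0(\breve\Ocal)=\ker\bigl(\Phi_A(\bar k)\to\Phi_{A_L}(\bar k)\bigr).
\]
A theorem of McCallum says that $[L:K]$ kills $\Psi$; see \cite{ELL}. We need a bound on its order. As in \cite{Edix,ELL}, we use the Weil restriction and its trace map.

\begin{lemma}\label{lem:bound}
The order of $\Psi$ is at most an integer $C$ depending only on $g$ and $L/K$.
\end{lemma}

\begin{proof}
Put $\breve L=L\breve K$, let $\Gamma$ be its Galois group over $\breve K$, and let $e=\#\Gamma$. We base change $\Acal$ to $\breve\Ocal$ and $\Gcal$ to $\Ocal_{\breve L}$. The group scheme
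\[
R=\Res_{\Ocal_{\breve L}/\breve\Ocal}\,\Gcal
\]
is smooth with connected fibers. The group $\Gamma$ acts on it, and $R(\breve\Ocal)^\Gamma=B(\breve K)$. The base change morphism gives a homomorphism $\Acal^0\to R$. By the N\'eron mapping property, the trace $\Tr=\sum_{\sigma\in\Gamma}\sigma$ extends to a homomorphism $R\to\Acal$. By connectedness,
\begin{equation}\label{eq:trace}
\Tr R(\breve\Ocal)\subset\Acal^0(\breve\Ocal).
\end{equation}

Write $R_n=R(\breve\Ocal/\varpi^n)$, and let $R^n$ be the kernel of the surjection $R(\breve\Ocal)\to R_n$. The Greenberg functor \cite[Section 9.6]{BLR} makes $R_n$ the group of points of an algebraic group over $\bar k$, functorially in $R$. Put $a=\val(e)$ and $n_0=\val(p)+1$. For $n\ge n_0$ the logarithm identifies $R^n$ with $\varpi^n\Lie R$. Hence multiplication by $e$ is a bijection $R^n\to R^{n+a}$. Set $n_1=n_0+a$ and $n_2=n_0+2a$.

\smallskip
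\emph{Step 1: $(R^{n_1})^\Gamma\subset\Acal^0(\breve\Ocal)$.}
If $z\in(R^{n_1})^\Gamma$, then $z=ez'$ for a unique $z'\in R^{n_0}$. By uniqueness $z'$ is invariant. So $z=\Tr z'$, and \eqref{eq:trace} applies.

\smallskip
\emph{Step 2: $B(\breve K)$ and $R_{n_2}^\Gamma$ have the same image in $R_{n_1}$.}
One inclusion is clear. For the other, let $y\in R(\breve\Ocal)$ be invariant modulo $R^{n_2}$. Then $\Tr y-ey\in R^{n_2}$, so $\Tr y-ey=ew$ with $w\in R^{n_1}$. Put $y'=y+w$. For $\sigma\in\Gamma$, the element $\sigma y'-y'$ lies in $R^{n_1}$. It is killed by $e$, because $ey'=\Tr y$. It is therefore zero, and $y'\in B(\breve K)$.

Call this common image $J$. It is a closed subgroup of $R_{n_1}$. The image $J'$ of $\Acal^0(\breve\Ocal)$ in $R_{n_1}$ is closed and connected, being the image of the connected algebraic group $\Acal^0(\breve\Ocal/\varpi^{n_1})$. By Step 1, $J/J'=\Psi$, which is finite. Thus $\Psi=\pi_0(J)$, and
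\[
\#\Psi\le\#\pi_0(R_{n_2}^\Gamma).
\]

\smallskip
\emph{Step 3: $\#\pi_0(R_{n_2}^\Gamma)$ is bounded.}
Reduction gives a $\Gamma$-equivariant surjection from $R_{n_2}$ onto the semi-abelian variety $G=\Gcal_{\bar k}$. Let $U$ be its kernel. The image of $R_{n_2}^\Gamma$ lies between $\Tr G$ and $G^\Gamma$. The group $\Tr G$ is connected and divisible. If $z\in G^\Gamma$, then $ez=\Tr z$, so $z\in\Tr G+G[e]$. Hence the image of $R_{n_2}^\Gamma$ has at most $\#G[e](\bar k)\le e^{2g}$ components.

It remains to treat $U^\Gamma$. Let $\mathfrak m$ be the maximal ideal of $\Ocal_{\breve L}$. \'Etale coordinates along the zero section of $\Gcal$ identify the variety $U$ with $(\mathfrak m/\varpi^{n_2}\Ocal_{\breve L})^g$, which does not depend on $A$. An element $\sigma\in\Gamma$ acts by $z\mapsto F_\sigma(\sigma z)$, where $F_\sigma$ is a $g$-tuple of power series over $\Ocal_{\breve L}$ and $\sigma z$ is computed coordinatewise. Only the terms of $F_\sigma$ of degree less than $en_2$ matter, and only modulo $\varpi^{n_2}$. Regard these finitely many coefficients as variables. Then $U^\Gamma$ is a fiber of one morphism of $\bar k$-varieties, which depends only on $g$ and $L/K$. The fibers of such a morphism have a bounded number of connected components.
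\end{proof}

The bound lets us recover the identity component from $B$.

\begin{lemma}\label{lem:norm}
With $C$ as in Lemma \ref{lem:bound} and $f=(C!)^2$, we have
\[
\Acal^0(\Ocal)=\Tr_{K_f/K}B(K_f).
\]
\end{lemma}

\begin{proof}
The Frobenius automorphism $\varphi$ of $\breve K/K$ permutes the elements of $\Psi$, so $\varphi^{C!}$ acts trivially on $\Psi$. Also $C!$ kills $\Psi$. On $\Psi$ we therefore have
\[
1+\varphi+\dots+\varphi^{f-1}=C!\,(1+\varphi+\dots+\varphi^{C!-1})=0.
\]
So the trace of a point of $B(K_f)$ lies in $A(K)\cap\Acal^0(\breve\Ocal)=\Acal^0(\Ocal)$.

Conversely, consider the trace $\Res_{\Ocal_{K_f}/\Ocal}(\Acal^0_{\Ocal_{K_f}})\to\Acal^0$. After an unramified base change it becomes the sum map $(\Acal^0)^f\to\Acal^0$. So it is smooth and surjective, and its kernel has connected fibers. By Lang's theorem and Hensel's lemma it is surjective on $\Ocal$-points. Since $\Acal^0(\Ocal_{K_f})\subset B(K_f)$, this gives the other inclusion.
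\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def}]
Apply Theorem \ref{thm:gabber} with $\Lambda=\Ocal$. After normalizing, we may assume that $\Tcal$ is a disjoint union of normal integral schemes.

Every point of $S(K)$ lifts to a point of $T$ of bounded degree over $K$. To see this, spread out a closed point of each generic fiber of $T\to S$, and use noetherian induction on $S$. Since $K$ has finitely many extensions of each degree, there is one finite Galois extension $L/K$ such that every $x\in S(K)$ lifts to some $x'\in T(L)$. By properness $x'$ extends to a point of $\Tcal(\Ocal_L)$. The pullback $\Gcal_{x'}$ is a semi-abelian scheme extending $(A_x)_L$. It is the identity component of the N\'eron model, so it does not depend on the lift.

(i) Lemma \ref{lem:norm} applies to all the $A_x$ with the same $f$. Thus a point $z\in A_x(K)$ lies in $\Acal_x^0(\Ocal)$ if and only if
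\begin{equation}\label{eq:formula}
\exists\,x'\in T(L)\text{ above }x,\quad
\exists\,y\in A_x(K_f)\cap\Gcal_{x'}(\Ocal_{LK_f}),\quad z=\Tr_{K_f/K}\,y.
\end{equation}
This is a first-order condition on $(x,z)$.

(ii) Let $I$ be the ideal sheaf of the reduced complement of $T$ in $\Tcal$. For a lift $x'$ of $x$, the pullback of $I$ is a nonzero ideal of $\Ocal_L$. Let $h(x)$ be the least value of its normalized valuation over all lifts. The function $h$ is semi-algebraic.

The points of $\Tcal(\Ocal_L)$ specialize to finitely many closed points of $\Tcal$. The completed local rings at these points are normal, by excellence. Apply Theorem \ref{thm:fc} to each of them, after a finite unramified extension splitting the toric part. Such an extension does not change geometric component groups. The ideals $I_{ij}$ are trivial away from the zeros of $I$. So there is an integer $M$ for which all the products $I^MI_{ij}^{\pm1}$ are integral. At a lift realizing $h(x)$ we get $|\val_L I_{ij}|\le Mh(x)$. The matrices have size at most $g$, and therefore
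\[
c(A_x)\le\#\Phi_{A_x}(\bar k)\le C\cdot\#\Phi_{(A_x)_L}(\bar k)\le C\,g!\,(1+Mh(x))^g.\qedhere
\]
\end{proof}

\section{The law of the Tamagawa number}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
After stratifying $S$, we may assume that there is a nowhere vanishing invariant relative $g$-form $\omega$ on $A$. By Proposition \ref{prop:def}(i) and Theorem \ref{thm:denef}(ii), the functions
\[
V(x)=\int_{A_x(K)}|\omega|\qquad\text{and}\qquad V^0(x)=\int_{\Acal_x^0(\Ocal)}|\omega|
\]
are constructible. Since $|\omega|$ is a Haar measure on each fiber, $c(A_x)=V(x)/V^0(x)$.

Take a partition into cells adapted to $V$, $V^0$ and $h$. By \eqref{eq:vol}, the values of $V^0$ lie in $H\cdot q^{\Z}$ for a finite set $H$. By Lemma \ref{lem:exp}(ii), $V^0$ has the form $aq^{b\cdot m}$ on each cell. Hence $c(A_x)$ is an exponential polynomial in $m$. It is integer-valued. It is $O((1+|m|)^g)$ by Proposition \ref{prop:def}(ii), because $h$ is affine in $m$. Lemma \ref{lem:exp}(i) shows that it is a polynomial of degree at most $g$.

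For several families, take a partition adapted to all their functions $V$, $V^0$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
(i) The condition $\Phi_{A_x}(k)\cong G$ says that there are coset representatives $(z_\gamma)_{\gamma\in G}$ for $\Acal_x^0(\Ocal)$ in $A_x(K)$ which obey the addition table of $G$ modulo $\Acal_x^0(\Ocal)$. By Proposition \ref{prop:def}(i) it is semi-algebraic. By Theorem \ref{thm:denef}(ii), applied over a point, semi-algebraic sets of finite volume have rational volume.

(ii) For a cell $(Z,m)$ as in Theorem \ref{thm:poly}, put
\[
w(\nu)=P(\bm\xi\in Z,\ m(\bm\xi)=\nu),\qquad\nu\in\N^r.
\]
This function is constructible by Theorem \ref{thm:denef}(ii). Refine the cell by a partition of $\N^r$ adapted to $w$. This composes $Q$ with affine maps, so it does not raise its degree. We may thus assume that on each cell
\begin{equation}\label{eq:w}
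w(\nu)=\sum_i w_i(\nu)\,q^{-a_i\cdot\nu},
\end{equation}
with distinct vectors $a_i\in\Z^r$ and nonzero rational polynomials $w_i$. We discard the cells with $w=0$. Since $\sum_\nu w(\nu)\le1$, Lemma \ref{lem:exp}(iii) shows that all entries of all $a_i$ are positive. Now
\[
\E[\bm c^{\,s}]=\sum_{\text{cells}}\ \sum_{\nu\in\N^r}Q(\nu)^s\,w(\nu).
\]
This is a rational combination of products of series $\sum_{j\ge0}j^{\,l}q^{-aj}$ with integers $l\ge0$ and $a\ge1$. Each of these converges to a rational number. Mixed moments are treated in the same way, using a common partition.

(iii) Let $d$ be the largest degree of $Q$ on the remaining cells. If $d=0$, then $\bm c$ is essentially bounded. Suppose that $d\ge1$. Cells with $r=0$ do not affect the tail, and we ignore them. On each other cell let $Q_d$ be the homogeneous part of $Q$ of degree $d$, and put $\rho(u)=\min_i a_i\cdot u$ for $u\in\R_{\ge0}^r$. Since $Q$ is positive on $\N^r$, the form $Q_d$ is nonnegative on $\R_{\ge0}^r$. It is nonzero on at least one cell. Define
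\[
\kappa=\min_{\text{cells}}\ \inf\{\rho(u)\colon u\in\R_{\ge0}^r,\ Q_d(u)\ge1\}.
\]
As $\rho(u)$ is comparable to the sum of the entries of $u$, we have $0<\kappa<\infty$. The number $\kappa$ is definable in the real field without parameters, so it is algebraic.

By homogeneity, $Q_d(u)\le(\rho(u)/\kappa)^d$. Hence $Q(\nu)\ge n$ forces $\rho(\nu)\ge\kappa n^{1/d}-O(1)$. By \eqref{eq:w}, the total weight of the $\nu$ with $\rho(\nu)\ge y$ is at most $y^{O(1)}q^{-y}$ for large $y$. This gives
\[
\limsup_{n\to\infty}n^{-1/d}\log_qP(\bm c\ge n)\le-\kappa.
\]

For the reverse inequality, fix $\epsilon>0$. By continuity and homogeneity, there are a cell and a vector $u\in\N^r$ such that the numbers $a_i\cdot u$ are distinct and
\[
\rho(u)<(\kappa+\epsilon)\,Q_d(u)^{1/d}.
\]
Choose $\nu_0\in\N^r$ at which no $w_i$ vanishes. Along the ray $\nu_0+ju$, a single term of \eqref{eq:w} dominates. Since $w\ge0$, it follows that $w(\nu_0+ju)\ge\delta q^{-j\rho(u)}$ for some $\delta>0$ and all large $j$. Also $Q(\nu_0+ju)\sim Q_d(u)j^d$. Taking the least $j$ with $Q(\nu_0+ju)\ge n$, we find
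\[
\liminf_{n\to\infty}n^{-1/d}\log_qP(\bm c\ge n)\ge-\kappa-\epsilon.\qedhere
\]
\end{proof}

\section{Comparing two families}

In this section $K=\Q_p$ and $\bm\xi$ is uniform on $(p\Z_p)^N$. The valuations $\bm m_i=\val(\bm\xi_i)$ are independent, and $P(\bm m_i=j)=(p-1)p^{-j}$ for $j\ge1$.

By a \emph{positive form} we mean a nonzero expression $\ell=a_0+a_1m_1+\dots+a_Nm_N$ with all $a_i\in\N$. To such a form we attach the family of elliptic curves
\[
E_\ell\colon\ Y^2+XY=X^3+\alpha,\qquad\alpha=p^{a_0}x_1^{a_1}\cdots x_N^{a_N}.
\]
Its discriminant is $-\alpha(1+432\alpha)$. Let $x\in(p\Z_p)^N$ have nonzero coordinates with valuations $m=(m_1,\dots,m_N)$. The reduction of $E_{\ell,x}$ has a node with tangent cone $Y(Y+X)=0$, so it is split multiplicative. Hence, by \cite{Tate},
\begin{equation}\label{eq:tate}
c(E_{\ell,x})=\ell(m).
\end{equation}
The following lemma encodes a whole system of equations in one equality of Tamagawa numbers.

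\begin{lemma}\label{lem:gadget}
Let $\ell_1,\ell_1',\dots,\ell_s,\ell_s'$ be positive forms. There are families $A,A'$ of dimension $4s$, defined over $\Q$, such that almost surely
\[
c(A_{\bm\xi})=c(A'_{\bm\xi})\quad\Longleftrightarrow\quad\ell_i(\bm m)^2=\ell_i'(\bm m)\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
The two products $(u+2)(u+v)$ and $u(3u+v+2)$ have sum $2(u+1)(2u+v)$ and difference $2(v-u^2)$. This gives the identity
\begin{equation}\label{eq:id}
(u+1)^2(2u+v)^2=u(u+2)(u+v)(3u+v+2)+(v-u^2)^2.
\end{equation}
Over the open set where all the discriminants are nonzero, put
\[
A=\prod_{i=1}^sE_{\ell_i+1}^2\times E_{2\ell_i+\ell_i'}^2,\qquad
A'=\prod_{i=1}^sE_{\ell_i}\times E_{\ell_i+2}\times E_{\ell_i+\ell_i'}\times E_{3\ell_i+\ell_i'+2}.
\]
Tamagawa numbers are multiplicative in products. By \eqref{eq:tate} and \eqref{eq:id}, the $i$-th factor of $c(A_x)$ exceeds the $i$-th factor of $c(A'_x)$ by $(\ell_i'(m)-\ell_i(m)^2)^2$. All factors are positive, so the two products agree if and only if each of these squares vanishes.
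\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Suppose that $D$ is recursively enumerable. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, $D$ is the set of first coordinates of the positive integer solutions of a polynomial equation. After introducing further positive unknowns, this equation becomes a system of equations of the shapes $z=1$, $z=x+y$ and $z=xy$. With new positive unknowns $u,v$ for each equation, these are respectively equivalent to
\begin{gather*}
z^2=1;\qquad z^2=u,\ \ (x+y)^2=u;\\
x^2=u,\ \ y^2=v,\ \ (x+y)^2=u+v+2z.
\end{gather*}
Lemma \ref{lem:gadget} applies to the resulting system. Every value of $\bm m$ has positive probability, so (ii) holds.

Conversely, suppose that (ii) holds. In the proof of Proposition \ref{prop:def}(i) we may apply Theorem \ref{thm:gabber} over $\Z_{(p)}$. We may also present the finite extensions of $\Q_p$ that occur by polynomials with rational coefficients. Then \eqref{eq:formula} is a formula without parameters. From it we can compute, for any $j$ and $n$, a formula defining
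\[
\{x\in(p\Z_p)^N\cap S(\Q_p)\colon c(A_x)=c(A_x')=n,\ \val(x_1)=j\}.
\]
A semi-algebraic subset of $\Q_p^N$ has positive measure if and only if it has nonempty interior \cite{Mac}. The latter is a first-order condition, and the theory of $\Q_p$ is decidable \cite{AK}. Searching through all pairs $(j,n)$ therefore enumerates $D$.

Taking $D$ recursively enumerable but not recursive, and restricting $\Omega$ to $\val(x_1)=j$, gives the undecidability statement. Finally, apply Lemma \ref{lem:gadget} to the single equation $m_1^2=m_2$. Then
\[
P\bigl(c(A_{\bm\xi})=c(A'_{\bm\xi})\bigr)=(p-1)^2\sum_{j\ge1}p^{-j(j+1)}.
\]
The theta series $2z^{1/4}\sum_{j\ge0}z^{j(j+1)}$ is transcendental at every algebraic $z$ with $0<|z|<1$, as a consequence of Nesterenko's theorem \cite{DNNS}. So this probability is transcendental.
\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Modular curves}

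When $g=1$, the polynomials of Theorem \ref{thm:poly} are affine. By \eqref{eq:w}, the series $\sum_nP(\bm c=n)T^n$ is then a rational function with rational coefficients. This applies to the law on $X_1(30)$ over $\Z_{31}$ that is estimated in \cite[Table 1]{EMK}. For two families of elliptic curves, equality of Tamagawa numbers is a semi-algebraic condition, so its probability is rational. The phenomena of Theorem \ref{thm:undec} thus need dimension at least two.

\subsection{Curves of genus two}

Stretched exponential tails already occur for Jacobians of curves of genus two.

\begin{example}
For nonzero $\alpha_1,\alpha_2,\alpha_3\in\varpi\Ocal$, consider the curve
\[
y^2+x(x-1)y=\alpha_1(x-1)^2+\alpha_2x^2+\alpha_3x^4(x-1)^2.
\]
Its reduction consists of two rational components meeting transversally above $x=0,1,\infty$. At the $i$-th node, the $i$-th term on the right is $\alpha_i$ times a unit, and the other two terms vanish to second order. So this node has thickness $m_i=\val(\alpha_i)$. The components and the nodes are defined over $k$. By \cite[Section 9.6]{BLR}, the Jacobian has Tamagawa number
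\[
m_1m_2+m_2m_3+m_3m_1.
\]
If the $\alpha_i$ are independent and uniform on $\varpi\Ocal$, the triple $m$ has probability $(q-1)^3q^{-|m|}$. The proof of Theorem \ref{thm:law} gives
\[
\E[\bm c]=\frac{3q^2}{(q-1)^2}\qquad\text{and}\qquad P(\bm c\ge n)=q^{-(1+o(1))\sqrt{3n}}.
\]
So the exponent $d=g$ is attained, and $\kappa$ need not be rational.
\end{example}

\subsection{Hilbert modular surfaces}

In their sample from $Y_-(5)$, El Maazouz and Kaya find no curve whose skeleton has Type II, and they ask whether there is a reason for this. Although Theorem \ref{thm:undec} rules out a general test for events of probability zero, this particular event is excluded by a standard argument on real multiplication, which we recall.

\begin{proposition}
Let $C$ be a smooth projective curve of genus $g\ge2$ over $K$. Suppose that the geometric endomorphism algebra of its Jacobian contains a number field $F$ of degree $g$, with the same unit. Then the first Betti number of the minimal skeleton of $C$ is $0$ or $g$.
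\end{proposition}

\begin{proof}
Extend $K$ so that $C$ has stable reduction and all the endomorphisms are defined. The Betti number is then the rank of the character group of the toric part of the reduction of the Jacobian \cite[Section 9.2]{BLR}. Endomorphisms extend to the N\'eron model and preserve this torus. So the character group, tensored with $\Q$, is an $F$-vector space. Its dimension over $\Q$ is a multiple of $g$, and it is at most $g$.
\end{proof}

Skeleta of Type II have Betti number $1$, so they cannot occur on any Hilbert modular surface. The same holds for Type VI. The single sample of Type VI recorded in \cite[Table 2]{EMK} therefore cannot be the reduction type of a smooth curve with real multiplication by $\Q(\sqrt5)$.

\end{document}
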